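\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Warning}{Warning}[section]
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\om}{\omega}
\newcommand{\ho}{\hat\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Otyp}{\Omega_{\rm typ}}
\DeclareMathOperator{\Ker}{Ker}
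\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dv}{div}

\title[Conductivity of random resistor networks by duality]
{Scaling limit of the directional conductivity of random resistor networks:
a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Faggionato's theorem on the almost sure scaling limit of
the directional conductivity of a stationary ergodic resistor network on a point
process. The conductances may be degenerate and of unbounded range. We bound the
conductivity from above by a test potential and from below by a test current.
Two-scale convergence is not used, and the only input beyond textbook analysis is
the ergodic theorem. The same argument treats every direction, whatever its
position with respect to the kernel of the effective homogenized matrix, and it
does without three of the original hypotheses.
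\end{abstract}

\maketitle

\section{Introduction}

A disordered conductor is often modelled by a network of resistors with random
nodes and random conductances. Percolation clusters and the Miller--Abrahams
network for doped semiconductors are standard instances. The basic observable is
the current $\sigma_\ell$ that crosses a box of side $\ell$ in $\R^d$ when a unit
voltage is applied between two opposite faces.

Faggionato \cite[Theorems~2.6 and 2.12]{F2} proved that $\ell^{2-d}\sigma_\ell$
converges almost surely for connected stationary ergodic networks, under two moment
conditions and with no ellipticity assumption. The limit is expressed through the
effective homogenized matrix $D$, which may be degenerate, and the direction of the
voltage has to lie in $\Ker(D)\cup\Ker(D)^\perp$. Her theorem answers
\cite[Problem~1.18]{Bi} and enters the derivation of Mott's law in \cite{F3}.

In this work we give a simpler proof of that theorem (cf.~Theorems~\ref{main} and
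\ref{ext}). It applies to all directions at once. It does not require that the
environment be aperiodic, that $L^2$ of the Palm distribution be separable, or that
the total conductance at a node be integrable.

The only earlier proof we know in this generality is the one in \cite{F2}. It rests
on stochastic two-scale convergence, as developed in \cite{ZP} and \cite{F1}. It
extracts two-scale limits of the potential and of its gradient, establishes their
structure, identifies the limiting boundary value problem, and then passes to the
limit in the energy. Directions in $\Ker(D)$ are treated separately.

We never take a limit of the gradient of the potential $V$. The upper bound is
Dirichlet's principle. The lower bound is the inequality
\[
\|\nabla_\ep V-\Phi\cdot J\|_\ep^2\geq 0,\qquad \ep=1/\ell,
\]
where $\|\cdot\|_\ep$ is the energy norm, $J=(J_1,\dots,J_d)$ are the
divergence-free fields realizing the infimum that defines $D$, and $\Phi$ is a
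slowly varying vector field. On expanding the square, only the cross term needs an
argument. It is computed from one summation by parts formula, used twice
(Lemmas~\ref{parts} and \ref{cross}). All errors, including those due to long
filaments and to the boundary, are covered by one estimate (Lemma~\ref{rem}), and
the only compactness needed is that of locally bounded measures.

The ingredients have known sources. Multiplying cell solutions by slowly varying
functions is the method of oscillating test functions of Murat and Tartar
\cite{MT}. Lower bounds by duality with solenoidal fields, and the use of
connectedness through the density of divergences among functions of mean zero, go
back to Zhikov and coauthors \cite{JKO,Z,ZP}. On point processes, the fields $J_i$
and this density statement appear in \cite{F1} and \cite[Section~8]{F2}. Our test
potential extends the one in \cite[Section~6]{F2}. Our summation by parts, with the
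bound $0\le V\le 1$ controlling long filaments, condenses computations in
\cite[Section~11]{F2}. Our contribution is to show that these few facts, together
with an elementary approximation lemma (Lemma~\ref{approx}), already give the whole
theorem. All of them are proved below. For related results on lattices under
additional moment conditions see \cite{FHS,NSS}; for the earlier literature and for
many examples see \cite[Sections~1 and 3]{F2}.

\medskip
\noindent{\bf Outline of the paper}. Section~\ref{s:model} contains the setting and
the statements. Sections~\ref{s:palm}, \ref{s:eff} and \ref{s:forms} collect what
we need on the Palm distribution, on the effective equation and on forms. Typical
environments are defined in Section~\ref{s:typ}. The two bounds are proved in
Sections~\ref{s:up} and \ref{s:low}.

\section{Models and main results}\label{s:model}

Let the group $\bbG=\R^d$ or $\bbG=\Z^d$, $d\ge1$, act on a probability space
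$(\Omega,\mathcal F,\cP)$ by maps $\tau_q$, with $(q,\om)\mapsto\tau_q\om$
measurable. To each environment $\om$ we attach a locally finite set
$\ho\subset\R^d$, depending measurably on $\om$, and conductances
$c_{x,y}(\om)\in[0,\infty)$, measurable in $(x,y,\om)$, with $c_{x,x}=0$. If
$\bbG=\Z^d$, we suppose until Section~\ref{s:ext} that $\ho\subset\Z^d$. With
$Q:=[0,1)^d$, the \emph{intensity} and the \emph{Palm distribution} are
\begin{equation}\label{palm}
m:=\E\bigl[\#(\ho\cap Q)\bigr],\qquad
\cP_0(A):=\frac1m\,\E\Bigl[\sum_{x\in\ho\cap Q}\one_A(\tau_x\om)\Bigr].
\end{equation}
The measure $\cP_0$ lives on $\Omega_0:=\{\om:0\in\ho\}$, and $\E_0$ is its
expectation. On $\Omega_0$ we put
$\lambda_k(\om):=\sum_{z\in\ho}c_{0,z}(\om)|z|^k$.

\smallskip
\noindent{\bf Assumptions.}
\begin{itemize}
\item[(H1)] $\cP$ is preserved by every $\tau_q$, and every translation invariant
event has probability $0$ or $1$;
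\item[(H2)] $0<m<\infty$;
\item[(H3)] $\widehat{\tau_q\om}=\ho-q$ and
$c_{x-q,y-q}(\tau_q\om)=c_{x,y}(\om)=c_{y,x}(\om)$ for all $\om\in\Omega$,
$q\in\bbG$ and $x,y\in\ho$;
\item[(H4)] $\cP$--a.s., the graph on $\ho$ whose edges are the pairs with
$c_{x,y}(\om)>0$ is connected;
\item[(H5)] $\E_0[\lambda_2]<\infty$.
\end{itemize}
These are assumptions (A1)--(A8) of \cite{F2} without (A3), (A8) and the condition
$\E_0[\lambda_0]<\infty$ in (A7). Note that $\lambda_2(\om)<\infty$ implies
$\lambda_0(\om)<\infty$, because $\ho$ is locally finite.

\begin{Definition}[Effective homogenized matrix]
For $f:\Omega_0\to\R$ let $\nabla f(\om,z):=f(\tau_z\om)-f(\om)$. The symmetric
matrix $D\geq0$ is determined by
\begin{equation}\label{defD}
a\cdot Da=\inf_f\frac12\,\E_0\Bigl[\sum_{z\in\ho}c_{0,z}(\om)
\bigl(a\cdot z-\nabla f(\om,z)\bigr)^2\Bigr],\qquad a\in\R^d,
\end{equation}
where $f$ ranges over the bounded measurable functions.
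\end{Definition}

Let $\Lambda$ be an open unit cube centred at the origin, with any orientation, and
let $e$ be a unit normal to one of its faces. The reader may think of
$\Lambda=(-\frac12,\frac12)^d$ and $e=e_1$. The stripe, the two half-stripes and
the two faces orthogonal to $e$ are
\[
S:=\Lambda+\R e,\quad S^\pm:=\{s\in S:\pm s\cdot e\geq\tfrac12\},\quad
F_\pm:=\{s\in\bar\Lambda:s\cdot e=\pm\tfrac12\}.
\]
Let $\Omega_1$ be the set of environments for which the graph in (H4) is connected
and $\sum_{y\in\ho}c_{x,y}(\om)<\infty$ for all $x\in\ho$.

\begin{Definition}[Network, potential and conductivity]
Let $\om\in\Omega_1$ and $\ell>0$. The nodes of the network are the points of
$\ho\cap\ell S$. Its set of filaments $\bbB_\ell$ consists of the pairs of nodes
$\{x,y\}$ that meet $\ell\Lambda$, and such a pair has conductance $c_{x,y}(\om)$,
possibly zero. The \emph{potential} $V=V^\om_\ell$ equals $0$ on $\ell S^-$, equals
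$1$ on $\ell S^+$, and obeys Kirchhoff's law
$\sum_{y\in\ho\cap\ell S}c_{x,y}(V(y)-V(x))=0$ at the nodes $x\in\ell\Lambda$. It
is set to $0$ at nodes that no path of conducting filaments joins to a half-stripe.
The \emph{directional conductivity} is
\[
\sigma_\ell(\om):=\sum_{x\in\ho\cap\ell S^-}\ \sum_{y\in\ho\cap\ell\Lambda}
c_{x,y}(\om)\bigl(V(y)-V(x)\bigr).
\]
\end{Definition}

Merging the nodes of each half-stripe gives a finite network with finite
conductances. The maximum principle and Dirichlet's principle for finite networks
\cite[Section~1.3]{DS} state that $0\leq V\leq1$ and that
\begin{equation}\label{dirichlet}
\sigma_\ell(\om)=\min\Bigl\{\sum_{\{x,y\}\in\bbB_\ell}c_{x,y}\bigl(U(y)-U(x)\bigr)^2:\
U|_{\ell S^-}=0,\ U|_{\ell S^+}=1\Bigr\},
\end{equation}
where $U$ is a real function on the nodes. The minimum is attained at $V$.

To describe the limit, let $\cU$ be the set of functions
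$u\in C^\infty(\bar\Lambda)$ equal to $0$ near $F_-$ and to $1$ near $F_+$, and put
\begin{equation}\label{kappa}
\kappa:=\inf_{u\in\cU}\int_\Lambda\nabla u\cdot D\nabla u\,ds .
\end{equation}
We write $\nabla_*$ for the weak gradient along $\Ran(D)=\Ker(D)^\perp$. If
$e\in\Ker(D)^\perp$, we call $\psi$ the weak solution of
$\nabla_*\cdot(D\nabla_*\psi)=0$ in $\Lambda$ with $\psi=0$ on $F_-$, $\psi=1$ on
$F_+$ and no flux through the other faces. The precise definitions, which are those
of \cite{F2}, are given in Section~\ref{s:eff}.

\begin{Theorem}\label{main}
Assume {\rm(H1)--(H5)}. There is a translation invariant measurable set
$\Otyp\subset\Omega_1$ of probability one such that, for all $\om\in\Otyp$ and all
choices of $\Lambda$ and $e$,
\begin{equation}\label{limit}
\lim_{\ell\to\infty}\ell^{2-d}\sigma_\ell(\om)=m\kappa .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] if $e\in\Ker(D)$, the limit is $0$;
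\item[(ii)] if $e\in\Ker(D)^\perp$, the limit is
$m\int_\Lambda\nabla_*\psi\cdot D\nabla_*\psi\,ds$.
\end{itemize}
\end{Theorem}

\begin{Corollary}
If $e$ is an eigenvector of $D$, the limit is $m\,e\cdot De$.
\end{Corollary}

\begin{proof}
For $u\in\cU$ we have $\nabla u\cdot D\nabla u\geq(e\cdot De)(\partial_eu)^2$ and
$\int_\Lambda(\partial_eu)^2\geq1$. For functions of $s\cdot e$ the first
inequality is an equality, and the integral can be made arbitrarily close to $1$.
\end{proof}

\subsection{Extended setting}\label{s:ext}
Now let $\bbG$ be the lattice generated by a basis of $\R^d$, let $\Delta$ be its
half-open fundamental parallelepiped, and drop the condition $\ho\subset\bbG$.
Write $x=[x]+\beta(x)$ with $[x]\in\bbG$ and $\beta(x)\in\Delta$. The group $\R^d$
acts on $\Omega\times\Delta$ by
\[
\bar\tau_x(\om,a):=\bigl(\tau_{[a+x]}\om,\beta(a+x)\bigr).
\]
To $(\om,a)$ we attach the set $\ho-a$ and the conductances
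$\bar c_{x,y}(\om,a):=c_{x+a,y+a}(\om)$. In place of \eqref{palm}, the intensity
$m$ and the probability $\cP_0$ on $\Omega\times\Delta$ are defined by
\begin{equation}\label{palmZ}
m\,\cP_0(A)=\frac1{|\Delta|}\,\E\Bigl[\sum_{x\in\ho\cap\Delta}\one_A(\om,x)\Bigr].
\end{equation}
Then $\lambda_k$ and $D$ are defined as before, using $\bar\tau$, $\ho-a$ and
$\bar c$. These are the definitions of \cite{F1} used in \cite[Theorem~2.12]{F2}.
When $\ho\subset\bbG=\Z^d$ they agree with the previous ones, since $\cP_0$ then
lives on $\Omega_0\times\{0\}$.

\begin{Theorem}\label{ext}
Theorem~\ref{main} holds in the extended setting.
\end{Theorem}

\subsection{Reduction to the group $\R^d$}
We deduce Theorem~\ref{ext}, and with it the case $\bbG=\Z^d$ of
Theorem~\ref{main}, from the case $\bbG=\R^d$. This is the usual suspension
argument (cf.~\cite[Appendix~A]{F2}). Equip $\Omega\times\Delta$ with the product
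of $\cP$ and the uniform law. This measure is preserved by $\bar\tau$, and the
$\bar\tau$--invariant sets are the sets $A\times\Delta$ with $A$ translation
invariant. Hence (H1), (H3) and (H4) are inherited. For the new system, the second
expectation in \eqref{palm} equals
\begin{multline*}
\frac1{|\Delta|}\int_\Delta\E\Bigl[\sum_{y\in\ho}\one_Q(y-a)\,
\one_A(\tau_{[y]}\om,\beta(y))\Bigr]da\\
=\frac1{|\Delta|}\,\E\Bigl[\sum_{x\in\ho\cap\Delta}\one_A(\om,x)
\sum_{q\in\bbG}\int_\Delta\one_Q(x+q-a)\,da\Bigr],
\end{multline*}
by stationarity. The sum over $q$ is $1$, so the intensity and the Palm
distribution are those of \eqref{palmZ}. Theorem~\ref{main} for $\R^d$ thus
applies, with the same $m$ and $D$. Its invariant set has the form
$\Otyp\times\Delta$, and $(\om,0)$ has the same network as $\om$.

\begin{Warning}
From now on $\bbG=\R^d$.
\end{Warning}

\section{Two facts on the Palm distribution}\label{s:palm}

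Both lemmas in this section are standard. We include their short proofs.

\begin{Lemma}\label{transfer}
{\rm(i)} A measurable set $A\subset\Omega_0$ has $\cP_0(A)=1$ if and only if,
$\cP$--a.s., $\tau_x\om\in A$ for all $x\in\ho$.

{\rm(ii)} For every measurable $\xi\geq0$,
$\E_0[\sum_{z\in\ho}\xi(\om,z)]=\E_0[\sum_{z\in\ho}\xi(\tau_z\om,-z)]$.
\end{Lemma}

\begin{proof}
By \eqref{palm}, $\cP_0(A)=1$ means that a.s.\ $\tau_x\om\in A$ for all
$x\in\ho\cap Q$. By stationarity $Q$ can be replaced by any $Q+q$ with $q\in\Z^d$,
which gives (i). For (ii) let
\[
T(A,A'):=\E\Bigl[\sum_{x\in\ho\cap A}\ \sum_{y\in\ho\cap A'}\xi(\tau_x\om,y-x)\Bigr].
\]
Stationarity gives $T(Q,Q+q)=T(Q-q,Q)$. Summing over $q\in\Z^d$ we get
$T(Q,\R^d)=T(\R^d,Q)$, which is the claim multiplied by $m$.
\end{proof}

We use the ergodic theorem in the following form \cite[Section~7.1]{JKO}. Under
(H1), if $G\in L^1(\cP)$, then for $\cP$--a.a.\ $\om$
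\begin{equation}\label{birkhoff}
\lim_{\ep\downarrow0}\int\varphi(s)\,G(\tau_{s/\ep}\om)\,ds=\E[G]\int\varphi\,ds
\qquad\forall\varphi\in C_c(\R^d).
\end{equation}

\begin{Lemma}\label{ergodic}
Let $g:\Omega_0\to\R$ be measurable and $\cP_0$--integrable. There is a translation
invariant measurable set $\cA[g]$ with $\cP(\cA[g])=1$ on which
\begin{equation}\label{erg}
\lim_{\ep\downarrow0}\ep^d\sum_{x\in\ho}\varphi(\ep x)g(\tau_x\om)
=m\,\E_0[g]\int\varphi\,ds
\end{equation}
for every bounded, compactly supported, a.e.\ continuous Borel function $\varphi$.
\end{Lemma}

\begin{proof}
We may assume $g\geq0$. Let $\cA[g]$ be the set where the measures
$\mu_\ep:=\ep^d\sum_xg(\tau_x\om)\delta_{\ep x}$ converge vaguely to
$m\E_0[g]\,ds$. On this set \eqref{erg} holds by the portmanteau theorem. The set
is measurable, since it suffices to test countably many $\varphi\in C_c(\R^d)$
along rational $\ep$.

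By uniform continuity of the test functions, vague convergence of positive measures
is unaffected when mass is moved by distances $O(\ep)$. Replacing $\om$ by
$\tau_q\om$ shifts $\mu_\ep$ by $-\ep q$, so $\cA[g]$ is translation invariant.
Spreading the atom at $\ep x$ uniformly over $\ep(x-Q)$ turns $\mu_\ep$ into
$G(\tau_{s/\ep}\om)\,ds$, where $G(\om):=\sum_{x\in\ho\cap Q}g(\tau_x\om)$. As
$\E[G]=m\E_0[g]$, \eqref{birkhoff} gives $\cP(\cA[g])=1$.
\end{proof}

\section{The effective equation}\label{s:eff}

Let $v$ be locally integrable on an open set $O\subset\R^d$. We write
$\nabla_*v=w\in L^2(O)$ if $w\in L^2(O;\Ran(D))$ and the weak derivative
$\partial_av$ equals $a\cdot w$ for all $a\in\Ran(D)$. For smooth $v$, $\nabla_*v$
is the orthogonal projection of $\nabla v$ onto $\Ran(D)$. Let $H^1_*$ be the
Hilbert space of the functions $v\in L^2(\Lambda)$ with
$\nabla_*v\in L^2(\Lambda)$, with squared norm $\int_\Lambda(v^2+|\nabla_*v|^2)$.
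The energy
\[
\cE(v):=\int_\Lambda\nabla_*v\cdot D\nabla_*v\,ds
\]
is continuous on $H^1_*$. Hence $\kappa$ is also the infimum of $\cE$ over the
closure $\overline\cU$ of $\cU$ in $H^1_*$.

Let $H^1_{*,0}$ be the closure in $H^1_*$ of the restrictions of the functions in
$C_c^\infty(\R^d\setminus(F_-\cup F_+))$, and let $\zeta(s):=s\cdot e+\frac12$. As
in \cite[Section~7]{F2}, a \emph{weak solution} is a function
$\psi\in\zeta+H^1_{*,0}$ such that $\int_\Lambda\nabla_*u\cdot D\nabla_*\psi=0$ for
all $u\in H^1_{*,0}$.

The next lemma is the classical approximation by dilation and mollification,
carried out once for each face.

\begin{Lemma}\label{approx}
Let $v:S\to[0,1]$ be measurable, with $v=0$ on $S^-$, $v=1$ on $S^+$ and
$\nabla_*v\in L^2(S)$. Then $v|_\Lambda\in\overline\cU$.
\end{Lemma}

\begin{proof}
Extend $v$ by zero outside $S$. Let $\rho$ be a smooth probability density
supported in $\{|p|\leq\frac14\}$. For $0<t<\frac12$ define the smooth functions
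\[
v^\pm_t(s):=\int v\bigl(T^\pm_{t,p}s\bigr)\rho(p)\,dp,\qquad
T^\pm_{t,p}s:=(1-t)s+t(p\pm e).
\]
Since $S$ is open and convex and contains $p\pm e$, the maps $T^\pm_{t,p}$ send
$\bar\Lambda$ into $S$. Hence
$\nabla_*v^\pm_t(s)=(1-t)\int\nabla_*v(T^\pm_{t,p}s)\rho(p)\,dp$ on $\Lambda$. By
the continuity of translations and dilations in $L^2$, both $v^+_t$ and $v^-_t$
tend to $v$ in $H^1_*$ as $t\downarrow0$.

For $s\in F_+$ we have $T^+_{t,p}s\cdot e\geq\frac12+\frac t4$, so $v^+_t=1$ near
$F_+$ in $\bar\Lambda$. Likewise $v^-_t=0$ near $F_-$. Fix $\theta\in\cU$. Then
$\theta v^+_t+(1-\theta)v^-_t$ belongs to $\cU$ and tends to $v$ in $H^1_*$.
\end{proof}

Items (i) and (ii) of Theorem~\ref{main} follow from \eqref{limit} and the next
lemma.

\begin{Lemma}\label{identify}
If $e\in\Ker(D)$, then $\kappa=0$. If $e\in\Ker(D)^\perp$, there is exactly one
weak solution $\psi$. It is the unique minimizer of $\cE$ on $\overline\cU$, and so
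$\kappa=\cE(\psi)$.
\end{Lemma}

\begin{proof}
If $e\in\Ker(D)$, take a function of $s\cdot e$ in \eqref{kappa}. Next, for
$\theta\in\cU$ the set $\cU-\theta$ consists exactly of the restrictions of the
functions in $C_c^\infty(\R^d\setminus(F_-\cup F_+))$. Thus
$\overline\cU=\theta+H^1_{*,0}$. Lemma~\ref{approx}, applied to $\zeta$ extended by
$0$ and $1$, gives $\zeta\in\overline\cU$. Hence $\overline\cU=\zeta+H^1_{*,0}$. If
$e\in\Ran(D)$, integration along the lines parallel to $e$ and density give
$\|u\|_{L^2}\leq\|\partial_eu\|_{L^2}\leq\|\nabla_*u\|_{L^2}$ on $H^1_{*,0}$. As
$D$ is positive definite on $\Ran(D)$, $\cE$ is coercive on $H^1_{*,0}$, and the
Lax--Milgram theorem gives the claim.
\end{proof}

\section{Square integrable forms and their divergence}\label{s:forms}

On $\cX:=\{(\om,z):\om\in\Omega_0,\ z\in\ho\}$ we consider the measure $\nu$ given
by
\[
\int\xi\,d\nu:=\frac12\,\E_0\Bigl[\sum_{z\in\ho}c_{0,z}(\om)\xi(\om,z)\Bigr],
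\qquad\xi\geq0,
\]
and we write $\la\cdot,\cdot\ra_\nu$ and $\|\cdot\|_\nu$ for the scalar product and
the norm of $L^2(\nu)$. By (H3) and Lemma~\ref{transfer}(ii), $\nu$ is preserved by
the involution $(\om,z)\mapsto(\tau_z\om,-z)$.

By a \emph{form} we mean a measurable function $b:\cX\to\R$ with $\|b\|_\nu<\infty$
and $b(\tau_z\om,-z)=-b(\om,z)$ at every point of $\cX$. By (H5) the coordinates
$z_i$ are forms. For a measurable $\xi:\cX\to\R$ and a form $b$ we put
\[
\widehat\xi(\om):=\frac12\sum_{z\in\ho}c_{0,z}(\om)\xi(\om,z),\qquad
\dv b(\om):=\sum_{z\in\ho}c_{0,z}(\om)b(\om,z),
\]
with value $0$ where the series does not converge absolutely. The first series
converges absolutely $\cP_0$--a.s.\ if $\xi\in L^1(\nu)$. The second does so for
every form, by the Schwarz inequality and because $\lambda_0<\infty$ a.s. If $f$ is
bounded and $f(\om)b(\om,z)$ is $\nu$--integrable, the involution gives
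\begin{equation}\label{adjoint}
\la\nabla f,b\ra_\nu=-2\int f(\om)b(\om,z)\,d\nu=-\E_0[f\dv b].
\end{equation}

\begin{Lemma}\label{cell}
There are forms $J_1,\dots,J_d$ and bounded measurable functions $f^n_i$, $n\ge 1$,
such that the $J^n_i:=z_i-\nabla f^n_i$ are forms converging to $J_i$ in
$L^2(\nu)$, and
\[
\la J_i,J_j\ra_\nu=\la J_i,z_j\ra_\nu=D_{ij},\qquad
\dv J_i=0\quad\cP_0\text{--a.s.}
\]
\end{Lemma}

\begin{proof}
Let $L^2_{\rm pot}$ be the closure in $L^2(\nu)$ of the space of square integrable
gradients $\nabla f$ of bounded measurable functions. Let $J_i$ be the orthogonal
projection of $z_i$ onto $(L^2_{\rm pot})^\perp$. Functions $f$ with
$\|\nabla f\|_\nu=\infty$ do not contribute to the infimum \eqref{defD}, which
therefore reads $a\cdot Da=\|\sum_ia_iJ_i\|_\nu^2$. This gives the scalar products.

Choose $f^n_i$ so that $J^n_i\to J_i$ in $L^2(\nu)$ and $\nu$--a.e. As
representative of $J_i$ take $\lim_nJ^n_i$ where a finite limit exists, and $0$
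elsewhere. This representative is a form.

Finally let $f:=\operatorname{sign}(\dv J_i)\one_{\{\lambda_0\leq k\}}$. Then
$\int f(\om)^2d\nu\leq k/2$, so $\nabla f\in L^2_{\rm pot}$ and $fJ_i\in L^1(\nu)$.
By \eqref{adjoint}, $\E_0[\,|\dv J_i|\one_{\{\lambda_0\leq k\}}]=0$. Let
$k\to\infty$.
\end{proof}

Connectedness enters the proof of \eqref{limit} only through the next lemma.

\begin{Lemma}\label{dense}
For every $g\in L^1(\cP_0)$ there are forms $b^n\in L^1(\nu)$ such that
$\dv b^n\to g-\E_0[g]$ in $L^1(\cP_0)$.
\end{Lemma}

\begin{proof}
Let $f$ be bounded and measurable, with $\E_0[f\dv b]=0$ for all forms
$b\in L^1(\nu)$. By the Hahn--Banach theorem it is enough to show that $f$ is
$\cP_0$--a.s.\ constant. By (H5) we can take $b:=\min\{1,|z|^2\}\nabla f$, and then
\eqref{adjoint} gives $\nabla f=0$ $\nu$--a.e. By Lemma~\ref{transfer}(i) and (H4),
for $\cP$--a.a.\ $\om$ the map $x\mapsto f(\tau_x\om)$ is constant on $\ho$. Given
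$t\in\R$, the invariant events $\{f(\tau_x\om)>t\ \forall x\in\ho\}$ and
$\{f(\tau_x\om)\leq t\ \forall x\in\ho\}$ thus cover $\Omega$ up to a null set. By
(H1) one of them has probability one, and Lemma~\ref{transfer}(i) gives
$\cP_0(f>t)\in\{0,1\}$.
\end{proof}

By Lemma~\ref{cell}, $\widehat{z_jJ_i}$ is integrable with mean $D_{ij}$. We can
therefore fix forms $b^n_{ij}$ and integrable functions $r^n_{ij}$ such that,
everywhere on $\Omega_0$,
\begin{equation}\label{split}
\widehat{z_jJ_i}=D_{ij}+\dv b^n_{ij}+r^n_{ij},\qquad
\lim_{n\to\infty}\E_0\bigl[|r^n_{ij}|\bigr]=0 .
\end{equation}

\section{Typical environments and remainders}\label{s:typ}

Let $\cH$ be the countable set of the forms $z_i$, $J_i$, $J^n_i$ and $b^n_{ij}$.
All error terms will be measured by the function
\[
h_\ep(z):=|z|\min\{1,\ep(1+|z|)\},\qquad0<\ep\leq1 .
\]

\begin{Definition}[Set $\Otyp$]
An environment $\om$ belongs to $\Otyp$ if:
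\begin{itemize}
\item[(a)] the graph in (H4) is connected;
\item[(b)] for all $x\in\ho$, $b\in\cH$ and $i$, we have
$\sum_{y\in\ho}c_{x,y}(\om)\,b(\tau_x\om,y-x)^2<\infty$ and
$\dv J_i(\tau_x\om)=0$;
\item[(c)] $\om\in\cA[g]\cap\cA[|g|]$ whenever $g$ is one of the functions $1$,
$r^n_{ij}$, $\widehat{h_{1/n}^2}$, or $\widehat{bb'}$ with $b,b'\in\cH$.
\end{itemize}
\end{Definition}

These are countably many measurable and translation invariant conditions, and none
involves $\Lambda$ or $e$. They hold a.s.\ by (H4) and Lemmas~\ref{transfer}(i),
\ref{ergodic} and \ref{cell}. Condition (b) for the forms $z_i$ says that
$\lambda_2(\tau_x\om)<\infty$, so $\Otyp\subset\Omega_1$.

\begin{Warning}
In the rest of the paper $\om\in\Otyp$ is fixed, $\ep=1/\ell\leq1$, and $x,y$ range
over $\ho$. For $b:\cX\to\R$ we abbreviate $b(x,y):=b(\tau_x\om,y-x)$. For a
function $\varphi$ on $\R^d$, the product $\varphi b$ is the function
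$(x,y)\mapsto\varphi(\ep x)b(x,y)$.
\end{Warning}

In this notation forms satisfy $b(y,x)=-b(x,y)$. For functions of ordered pairs we
set
\[
\la A,A'\ra_\ep:=\frac{\ep^d}2\sum_{x,y}c_{x,y}A(x,y)A'(x,y),\qquad
\|A\|_\ep^2:=\la A,A\ra_\ep .
\]
For $b,b'\in\cH$ and $\varphi$ as in Lemma~\ref{ergodic}, conditions (b) and (c)
give
\begin{equation}\label{avg}
\la\varphi b,b'\ra_\ep=\ep^d\sum_x\varphi(\ep x)\,\widehat{bb'}(\tau_x\om)
\ \longrightarrow\ m\la b,b'\ra_\nu\int\varphi\,ds\qquad(\ep\downarrow0).
\end{equation}
For a function $U$ on the nodes of the network let
$\nabla_\ep U(x,y):=(U(y)-U(x))/\ep$ if $\{x,y\}\in\bbB_\ell$, and
$\nabla_\ep U(x,y):=0$ for all other pairs. Then \eqref{dirichlet} reads
\begin{equation}\label{energy}
\ell^{2-d}\sigma_\ell(\om)=\|\nabla_\ep V\|_\ep^2\leq\|\nabla_\ep U\|_\ep^2
\qquad\text{if }U|_{\ell S^-}=0,\ U|_{\ell S^+}=1 .
\end{equation}

We call a family of functions $R_\ep$ a \emph{remainder} if there are a constant
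$C$ and a ball $B$, independent of $\ep$, such that
\[
|R_\ep(x,y)|\leq C\bigl(\one_B(\ep x)+\one_B(\ep y)\bigr)\,h_\ep(y-x).
\]

\begin{Lemma}\label{rem}
If $R_\ep$ is a remainder and $b\in\cH$, then $\|R_\ep\|_\ep\to0$ and
$\la R_\ep,b\ra_\ep\to0$ as $\ep\downarrow0$.
\end{Lemma}

\begin{proof}
Since $c_{x,y}$, $h_\ep(y-x)$ and $|b(x,y)|$ are symmetric in $x$ and $y$,
\[
\|R_\ep\|_\ep\leq2C\|\one_Bh_\ep\|_\ep,\qquad
|\la R_\ep,b\ra_\ep|\leq2C\|\one_Bh_\ep\|_\ep\|\one_Bb\|_\ep .
\]
The last factor stays bounded by \eqref{avg}. For $\ep\leq1/n$ we have
$h_\ep\leq h_{1/n}$, so (c) gives
$\varlimsup_{\ep\downarrow0}\|\one_Bh_\ep\|_\ep^2\leq m|B|\,\|h_{1/n}\|_\nu^2$.
This bound vanishes as $n\to\infty$, by (H5) and dominated convergence.
\end{proof}

Remainders arise from Taylor's formula. Let $u$ be smooth, with bounded first and
second derivatives, on an open convex set containing $\ep x$ and $\ep y$. With
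$z=y-x$,
\begin{equation}\label{taylor}
\Bigl|\frac{u(\ep y)-u(\ep x)}\ep-\nabla u(\ep x)\cdot z\Bigr|
+\bigl|\nabla u(\ep y)-\nabla u(\ep x)\bigr|\leq C(u)\,h_\ep(z),
\end{equation}
because the first term is $O(\min\{|z|,\ep|z|^2\})$ and the second is $O(\ep|z|)$.

\section{Proof of Theorem \ref{main}: the upper bound}\label{s:up}

Take $u\in\cU$ and extend it by $0$ on $S^-$ and by $1$ on $S^+$. The extension is
smooth on $S$, with bounded derivatives. Let $\Phi:=\nabla u$ on $\Lambda$ and
$\Phi:=0$ on $\R^d\setminus\Lambda$, so that $\Phi=\nabla u$ on all of $S$. Fix
$n$, and write $f^n=(f^n_1,\dots,f^n_d)$ and $J^n=(J^n_1,\dots,J^n_d)$. The
function
\[
U(x):=u(\ep x)-\ep\,\Phi(\ep x)\cdot f^n(\tau_x\om),\qquad x\in\ho\cap\ell S,
\]
is admissible in \eqref{energy}. For $\{x,y\}\in\bbB_\ell$,
\begin{multline*}
\nabla_\ep U(x,y)=\Phi(\ep x)\cdot J^n(x,y)
+\Bigl[\frac{u(\ep y)-u(\ep x)}\ep-\nabla u(\ep x)\cdot(y-x)\Bigr]\\
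-\bigl[\nabla u(\ep y)-\nabla u(\ep x)\bigr]\cdot f^n(\tau_y\om).
\end{multline*}
Here $f^n$ is bounded, and $\ep x$ or $\ep y$ lies in $\Lambda$. By \eqref{taylor}
we thus have $|\nabla_\ep U|\leq|\Phi\cdot J^n|+|R_\ep|$ on all pairs, for some
remainder $R_\ep$. Now \eqref{energy}, Lemma~\ref{rem} and \eqref{avg} give
\[
\varlimsup_{\ep\downarrow0}\|\nabla_\ep V\|_\ep^2
\leq\lim_{\ep\downarrow0}\|\Phi\cdot J^n\|_\ep^2
=m\sum_{i,j}\la J^n_i,J^n_j\ra_\nu\int_\Lambda\partial_iu\,\partial_ju\,ds .
\]
By Lemma~\ref{cell} the right-hand side tends to $m\cE(u)$ as $n\to\infty$. Taking
the infimum over $u$ we obtain
\begin{equation}\label{upper}
\varlimsup_{\ep\downarrow0}\|\nabla_\ep V\|_\ep^2\leq m\kappa<\infty .
\end{equation}

\section{Proof of Theorem \ref{main}: the lower bound}\label{s:low}

\subsection{Summation by parts}
Extend $V$ by zero to $\ho\setminus\ell S$. For $\varphi\in C_c^\infty(S)$ and
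$g:\Omega_0\to\R$ put
\[
M_\ep(\varphi,g):=\ep^d\sum_xV(x)\varphi(\ep x)g(\tau_x\om).
\]
Since $0\leq V\leq1$, every function $g$ listed in (c) satisfies
\begin{equation}\label{Mbound}
\varlimsup_{\ep\downarrow0}|M_\ep(\varphi,g)|\leq m\,\E_0[|g|]\int|\varphi|\,ds .
\end{equation}

\begin{Lemma}\label{parts}
For $\varphi\in C_c^\infty(S)$ and $b\in\cH$, as $\ep\downarrow0$,
\begin{equation}\label{sbp}
\la\nabla_\ep V,\varphi b\ra_\ep
+\sum_jM_\ep\bigl(\partial_j\varphi,\widehat{z_jb}\bigr)
+\frac1\ep\,M_\ep(\varphi,\dv b)\ \longrightarrow\ 0 .
\end{equation}
\end{Lemma}

\begin{proof}
For all $x,y$ we have the product rule
\begin{multline}\label{product}
\frac{\varphi(\ep y)V(y)-\varphi(\ep x)V(x)}\ep\\
=\varphi(\ep x)\nabla_\ep V(x,y)+V(y)\nabla\varphi(\ep y)\cdot(y-x)+R_\ep(x,y),
\end{multline}
where
\begin{multline*}
R_\ep(x,y):=V(y)\Bigl[\frac{\varphi(\ep y)-\varphi(\ep x)}\ep
-\nabla\varphi(\ep y)\cdot(y-x)\Bigr]\\
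+\varphi(\ep x)\,\frac{V(y)-V(x)}\ep\,\one_{\{x,y\}\notin\bbB_\ell}.
\end{multline*}
We claim that $R_\ep$ is a remainder. It vanishes unless $\ep x$ or $\ep y$ is in
the support of $\varphi$. Its first term is $O(h_\ep(y-x))$, by \eqref{taylor} with
$x$ and $y$ exchanged. If its second term is not zero, then $\ep x$ is in the
support of $\varphi$, and either $\ep y\notin S$ or the points $\ep x,\ep y$ lie in
opposite half-stripes. In both cases $\ep|y-x|\geq\delta$, for some
$\delta\in(0,1]$ independent of $\ep,x,y$. Then $h_\ep(y-x)\geq\delta^2/\ep$, while
the term is at most $\|\varphi\|_\infty/\ep$ in absolute value. This proves the
claim.

Now take the product $\la\,\cdot\,,b\ra_\ep$ of both sides of \eqref{product}. For
fixed $\ep$ each term is $O(1+|y-x|)$ and vanishes unless $x$ or $y$ belongs to a
finite set, so all series converge absolutely by (b). Since $b(y,x)=-b(x,y)$, the
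left-hand side gives $-\ep^{-1}M_\ep(\varphi,\dv b)$. Since
$(y-x)b(x,y)=(x-y)b(y,x)$, the middle term on the right, summed first over $x$,
gives $\sum_jM_\ep(\partial_j\varphi,\widehat{z_jb})$. Finally
$\la R_\ep,b\ra_\ep\to0$ by Lemma~\ref{rem}.
\end{proof}

\begin{Lemma}\label{cross}
For $\Phi\in C_c^\infty(S;\R^d)$, as $\ep\downarrow0$,
\[
\la\nabla_\ep V,\Phi\cdot J\ra_\ep+M_\ep\bigl(\nabla\cdot(D\Phi),1\bigr)
\ \longrightarrow\ 0 .
\]
\end{Lemma}

\begin{proof}
The first term of \eqref{sbp} stays bounded by the Schwarz inequality,
\eqref{upper} and \eqref{avg}. The second stays bounded by \eqref{Mbound}.
Multiplying \eqref{sbp} by $\ep$ we get $M_\ep(\varphi,\dv b)\to0$ for all
$b\in\cH$ and $\varphi\in C_c^\infty(S)$. With \eqref{split} and \eqref{Mbound}
this gives
\[
\varlimsup_{\ep\downarrow0}\bigl|M_\ep(\varphi,\widehat{z_jJ_i})
-D_{ij}M_\ep(\varphi,1)\bigr|\leq m\,\E_0\bigl[|r^n_{ij}|\bigr]\int|\varphi|\,ds
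\]
for every $n$, so the left-hand side is zero.

We now use \eqref{sbp} a second time, with $b=J_i$ and $\varphi=\Phi_i$. Its last
term vanishes by (b). We have just seen that in its second term
$\widehat{z_jJ_i}$ may be replaced by the constant $D_{ij}$. Summing over $i$ gives
the claim, because $\sum_{i,j}D_{ij}\partial_j\Phi_i=\nabla\cdot(D\Phi)$.
\end{proof}

\subsection{Conclusion}
Take any sequence $\ep\downarrow0$ along which $\|\nabla_\ep V\|_\ep^2$ converges,
and call the limit $L$. By \eqref{energy} and \eqref{upper}, it remains to prove
that $L\geq m\kappa$.

We have $\one_{S^+}(\ep x)\leq V(x)\leq\one_{S\setminus S^-}(\ep x)$. By
\eqref{erg} with $g=1$, the measures $\ep^d\sum_xV(x)\delta_{\ep x}$ are thus
uniformly bounded on each compact set, and along a subsequence they converge
vaguely to a measure $m\,v(s)\,ds$ with
$\one_{S^+}\leq v\leq\one_{S\setminus S^-}$.

Let $\Phi\in C_c^\infty(S;\R^d)$. We expand the square and use Lemma~\ref{cross},
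\eqref{avg} and Lemma~\ref{cell}. Along the subsequence,
\begin{equation}\label{square}
0\leq\lim\|\nabla_\ep V-\Phi\cdot J\|_\ep^2
=L+2m\int_Sv\,\nabla\cdot(D\Phi)\,ds+m\int_S\Phi\cdot D\Phi\,ds .
\end{equation}
Replacing $\Phi$ by $t\Phi$ and optimizing over $t\in\R$, we get
\[
\Bigl(\int_Sv\,\nabla\cdot(D\Phi)\,ds\Bigr)^2\leq\frac Lm\int_S\Phi\cdot D\Phi\,ds .
\]
The space $L^2(S;\Ran(D))$ is a Hilbert space for the product
$\int_S\Phi\cdot D\Phi'$, and $C_c^\infty(S;\Ran(D))$ is dense in it. By the Riesz
theorem it contains an element $w$ such that
\[
m\int_Sw\cdot Dw\,ds\leq L,\qquad
-\int_Sv\,\nabla\cdot(D\Phi)\,ds=\int_Sw\cdot D\Phi\,ds
\]
for all $\Phi\in C_c^\infty(S;\Ran(D))$. The choice $\Phi=\varphi a$, with
$\varphi\in C_c^\infty(S)$ and $a\in\Ran(D)$, shows that
$\partial_{Da}v=Da\cdot w$ weakly in $S$. Since $D$ maps $\Ran(D)$ onto itself,
$\nabla_*v=w\in L^2(S)$. Lemma~\ref{approx} now gives $v|_\Lambda\in\overline\cU$,
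and therefore
\[
L\geq m\,\cE(v|_\Lambda)\geq m\kappa .
\]
This proves \eqref{limit}. Together with Lemma~\ref{identify}, it completes the
proof of Theorem~\ref{main}. \qed

\begin{Remark}
When $e\in\Ker(D)^\perp$ the proof also describes the potential
(cf.~\cite[Proposition~2.10]{F2}). Since $L=m\kappa$, Lemma~\ref{identify} forces
$v|_\Lambda=\psi$ for every subsequential limit. Hence
$\ep^d\sum_xV(x)\varphi(\ep x)\to m\int_\Lambda\psi\varphi\,ds$ for all
$\varphi\in C_c(\Lambda)$. Moreover, for all $\Phi\in C_c^\infty(\Lambda;\R^d)$,
\eqref{square} becomes
\[
\lim_{\ep\downarrow0}\|\nabla_\ep V-\Phi\cdot J\|_\ep^2
=m\int_\Lambda(\nabla_*\psi-\Phi)\cdot D(\nabla_*\psi-\Phi)\,ds .
\]
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Bi} M.~Biskup; \emph{Recent progress on the random conductance model}.
Probab. Surv. {\bf 8}, 294--373 (2011).

\bibitem{DS} P.G.~Doyle, J.L.~Snell; \emph{Random walks and electric networks}.
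Carus Mathematical Monographs {\bf 22}, Mathematical Association of America, 1984.

\bibitem{F1} A.~Faggionato; \emph{Stochastic homogenization of random walks on
point processes}. arXiv:2009.08258.

\bibitem{F2} A.~Faggionato; \emph{Scaling limit of the directional conductivity of
random resistor networks on simple point processes}. arXiv:2108.11258.

\bibitem{F3} A.~Faggionato; \emph{Mott's law for the v.r.h.\ random resistor
network and for Mott's random walk}. arXiv:2301.06318.

\bibitem{FHS} F.~Flegel, M.~Heida, M.~Slowik; \emph{Homogenization theory for the
random conductance model with degenerate ergodic weights and unbounded-range
jumps}. arXiv:1702.02860.

\bibitem{JKO} V.V.~Jikov, S.M.~Kozlov, O.A.~Oleinik; \emph{Homogenization of
differential operators and integral functionals}. Springer, Berlin, 1994.

\bibitem{MT} F.~Murat, L.~Tartar; \emph{H-convergence}. In: Topics in the
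mathematical modelling of composite materials (A.~Cherkaev, R.~Kohn, eds.),
Birkh\"auser, Boston, 1997.

\bibitem{NSS} S.~Neukamm, M.~Sch\"affner, A.~Schl\"omerkemper; \emph{Stochastic
homogenization of nonconvex discrete energies with degenerate growth}.
arXiv:1606.06533.

\bibitem{Z} V.V.~Zhikov; \emph{Connectedness and homogenization. Examples of
fractal conductivity}. Sb. Math. {\bf 187}, 1109--1147 (1996).

\bibitem{ZP} V.V.~Zhikov, A.L.~Pyatnitskii; \emph{Homogenization of random singular
structures and random measures}. Izv. Math. {\bf 70}, 19--67 (2006).

\end{thebibliography}

\end{document}
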